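# One word suffices: a short proof of uniform small cancellation in torsion-free hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kharlampovich and Sklinos proved that, in a torsion-free hyperbolic group, finitely many fixed words suffice to produce an $N$-small cancellation element from every noncommuting pair. We give a short proof from textbook facts about hyperbolic groups. The proof shows that a single explicit word suffices.

## 1. Introduction

Let $\Gamma$ be a non-elementary torsion-free hyperbolic group. Let $X$ be its Cayley graph for a finite generating set $S$, and let $\delta\ge1$ be a hyperbolicity constant of $X$.

For $v\ne1$, let $\tau(v)=\lim_j d(x,v^jx)/j$ be the stable translation length. An *axis* of $v$ is a unit-speed geodesic line $\mathbb R\to X$ from the repelling fixed point $v^-$ to the attracting fixed point $v^+$. Let $A(v)$ be the union of all axes of $v$, and put
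$$\Delta(v,v')=\operatorname{diam}\big(A(v)^{+100\delta}\cap A(v')^{+100\delta}\big).$$
Here $Y^{+r}$ is the closed $r$-neighbourhood of $Y$, and $\operatorname{diam}\emptyset=0$. As in [KS2], the element $v$ is **$N$-small cancellation** if
$$\tau(v)>N\qquad\text{and}\qquad \Delta(v,fvf^{-1})<\tau(v)/N\quad\text{for all } f\notin\langle v\rangle .$$

**Previous results.** Kharlampovich and Sklinos [KS2, Theorem 1.1] proved that for each $N$ there is a finite set $W_N$ of words in two variables such that, for all noncommuting $a,b\in\Gamma$, some $w(a,b)$ with $w\in W_N$ is $N$-small cancellation. Their set consists of three words, of length of order $N^3$. They used it to show that $\operatorname{Th}(\Gamma)$ has no model companion. For free groups they had earlier obtained a set of two words [KS1, Proposition 3.2], using work of Casals-Ruiz, Garreta and de la Nuez González on actions on trees [CGN]. I know of no proof for hyperbolic groups other than that of [KS2].

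We prove their theorem with $W_N$ consisting of one word, of length of order $N^2$.

**Theorem.** *There is a positive integer $n$, depending only on $\delta$ and $|S|$, with the following property. Let $N$ be a positive integer and $m=8N$. For noncommuting $a,b\in\Gamma$, put*
$$c=bab^{-1},\qquad h=a^nc^n,\qquad k=c^na^n .$$
*Then*
$$w_N(a,b)=h^{n(m+1)}\,k^{n(m+2)}\cdots h^{n(2m-1)}\,k^{n(2m)}$$
*is $N$-small cancellation.*

**What is simpler.** There are three changes from [KS2].

1. We alternate powers of two conjugate elements. One distance formula (Lemma 1) then controls both overlaps and backtracking, however far apart the two axes are. A farthest-point argument locates the axis of the product (Lemma 2). This replaces the overlap estimate imported from [DS], and the induction, trimming and limit of geodesics in Claims 1 and 2 of [KS2, §3].

2. The same Lemma 2, applied to $a^nc^n$, puts an arbitrary pair in good position. This removes the Breuillard–Fujiwara inequality [BF], the choice among three pairs, and the separate treatment of pairs with small displacement.

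3. Our exponents are spaced $n$ apart, so each block of the axis can be recognised by its length. It is then enough to observe that an overlap sends breakpoints to breakpoints. This replaces Claims 3–5 of [KS2, §3]. We do not need to compare non-adjacent blocks, count matches or track orientations.

**Credit.** Products of long powers with distinct exponents are a classical source of small cancellation elements (see [O]), and they underlie [CGN] and [KS2]. Like [KS2], we finish with malnormality. For trees, [CGN, Lemma 4.7] also uses a preliminary word to put a pair in good position. The counting step in Lemma 1 is the standard argument for bounding overlaps of axes (compare [F, DS]). The farthest-point argument is adapted from the usual treatment of local geodesics [BH, III.H.1.13]. The only results we assume are (H1)–(H3) below.

## 2. Conventions and standard facts

All constants in $O(\cdot)$ depend only on $\delta$ and $|S|$. In particular, they do not depend on $n$, on $m$, on exponents or on group elements. We take $n$ *large*, meaning larger than finitely many such constants that arise in the proof.

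Write $(x,y)_o=\frac12\big(d(o,x)+d(o,y)-d(x,y)\big)$. We use the following textbook facts; see [BH, III.H and III.Γ] and [CDP].

**(H1)** Each side of a geodesic triangle or quadrilateral lies within $O(1)$ of the union of the other sides. Also $d(o,[x,y])=(x,y)_o+O(1)$, and the point of $[o,x]$ at distance $(x,y)_o$ from $o$ is within $O(1)$ of $[o,y]$.

**(H2)** Let $\gamma,\gamma'$ be geodesic lines. If $d(\gamma(t),\gamma'(t))\le R$ at both ends of an interval, then $d(\gamma(t),\gamma'(t))=O(R+1)$ throughout that interval. If the lines have the same ordered endpoints at infinity, then $d(\gamma(t),\gamma'(t+\rho))=O(1)$ for some $\rho$ and all $t$.

**(H3)** Every $v\ne1$ is loxodromic, and its centralizer is cyclic and malnormal. Hence commutation is transitive on nontrivial elements, and $v$ commutes with $fvf^{-1}$ only if it commutes with $f$.

We recall two standard consequences. First, if $\alpha$ is an axis of $v$, then
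$$d\big(v^j\alpha(t),\,\alpha(t+j\tau(v))\big)=O(1)\qquad(j\in\mathbb Z,\ t\in\mathbb R).\tag{1}$$
It suffices to prove this for $j=1$ and apply it to the powers of $v$. By (H2) there are $\rho$ and $C=O(1)$ with $d(v\alpha(t),\alpha(t+\rho))\le C$ for all $t$. So $v^i\alpha(0)$ is within $iC$ of $\alpha(i\rho)$ for $i\ge1$. This point lies on an axis of $v$ and tends to $v^+$, so it is also within $o(i)$ of $\alpha(i\tau(v))$. Thus $|\rho-\tau(v)|\le C$, which proves (1).

Second, since $X$ is a Cayley graph, only $O(1)$ elements of $\Gamma$ move a given point by $O(1)$. By (1), this applies to the distinct elements $v^j$ with $0\le j\le1/\tau(v)$. Hence
$$1/\tau(v)=O(1).\tag{2}$$

## 3. The axis of a product of long powers

In Sections 3 and 4, $a$ and $c$ are any two noncommuting elements with
$$\tau(a)=\tau(c)=L.$$
Let $\alpha$ and $\beta$ be axes of $a$ and $c$, and let $D$ be the distance between these two lines. The lines are subgraphs of $X$, so this distance is attained. We parametrize them so that $D=d(\alpha(0),\beta(0))$.

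For two points of $X$, or two real numbers, write $x\approx y$ if they are at distance $O(L)$. By (2), this absorbs errors of size $O(1)$.

**Lemma 1.** *For all $s,t\in\mathbb R$,*
$$d(\alpha(s),\beta(t))\approx|s|+D+|t| .$$
*In particular, a set lying within $O(L)$ of both $\alpha$ and $\beta$ has diameter $O(L)$.*

*Proof.* Inverting $a$ or $c$ if necessary, assume $s,t\ge0$. Put
$$p=\alpha(0),\quad q=\beta(0),\quad x=\alpha(s),\quad y=\beta(t),\quad r=(x,y)_p,$$
and take $[p,x]\subset\alpha$ and $[q,y]\subset\beta$. Since $d(p,[q,y])=D$, (H1) gives $(q,y)_p=D+O(1)$, that is, $d(p,y)=D+t+O(1)$. Hence
$$d(x,y)=s+D+t-2r+O(1),$$
and we must show that $r=O(L)$. By (H1), $\alpha(r)$ is within $O(1)$ of $[p,y]$, and therefore of a point $z\in[p,q]\cup[q,y]$.

If $z\in[p,q]$, then $p$ is a point of $\alpha$ nearest to $z$. So $d(z,p)=O(1)$ and $r=O(1)$.

If $z\in[q,y]$, then $D=O(1)$. So $d(q,z)=r+O(1)$, and $\alpha(r)$ is within $O(1)$ of $\beta(r)$. By (H2) and (1), $d(a^jp,c^jp)=O(1)$ for all integers $0\le j\le r/L$. The corresponding elements $c^{-j}a^j$ thus move $p$ by $O(1)$. They are distinct: otherwise $a^i=c^i$ for some $i\neq0$, and $a,c$ would commute by (H3). Hence $r/L=O(1)$.

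For the last assertion, note that $\alpha(s)\approx\beta(t)$ forces $s\approx0$. ∎

Now let $m\ge2$ be even, let $e_1,\dots,e_m\ge n$ be integers, and put
$$u=a^{e_1}c^{e_2}\cdots a^{e_{m-1}}c^{e_m}.$$
Extend $(e_i)$ to $i\in\mathbb Z$ with period $m$. Let $(g_i,\gamma_i)$ be $(a,\alpha)$ for odd $i$ and $(c,\beta)$ for even $i$. For $i\in\mathbb Z$, define
$$P_1=1,\qquad P_{i+1}=P_ig_i^{e_i},\qquad v_i=P_ig_iP_i^{-1},\qquad \alpha_i=P_i\gamma_i .$$
Then $\alpha_i$ is an axis of $v_i$, and $\tau(v_i)=L$. Since $P_{i+m}=uP_i$, we have $\alpha_{i+m}=u\alpha_i$ and $v_{i+m}=uv_iu^{-1}$. The pair $(v_i,v_{i+1})$ is the conjugate of $(g_i,g_{i+1})$ by $P_{i+1}$, so
$$v_i\text{ and }v_{i+1}\text{ do not commute.}\tag{3}$$

**Lemma 2.** *The element $u$ is nontrivial. If $\ell$ is an axis of $u$, there is an increasing sequence of reals $(t_i)_{i\in\mathbb Z}$ such that*

- *(a) $t_{i+1}-t_i\approx e_iL+D$;*
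- *(b) $t_{i+m}-t_i\approx\tau(u)$;*
- *(c) $\ell(t_i+s)\approx\alpha_i(s)$ for $0\le s\le e_iL$.*

*Proof.* Call the points $p_i=\alpha_i(0)$ and $q_i=\alpha_i(e_iL)$ *corners*. By (1), the isometry $P_{i+1}^{-1}$ carries $p_i,q_i,p_{i+1},q_{i+1}$ to within $O(1)$ of
$$\gamma_i(-e_iL),\quad\gamma_i(0),\quad\gamma_{i+1}(0),\quad\gamma_{i+1}(e_{i+1}L),$$
respectively. Together with Lemma 1, this gives
$$d(p_i,q_i)=e_iL,\qquad d(q_i,p_{i+1})\approx D,\qquad d(p_i,q_{i+1})\approx e_iL+D+e_{i+1}L.\tag{4}$$
By (H1), the corners $q_i$ and $p_{i+1}$ therefore lie within $O(L)$ of $[p_i,q_{i+1}]$. Each is at distance at least $nL-O(L)$ from both ends of that segment.

*The corners are close to the axis.* Let $\ell$ be an axis of $u$, or any single point if $u=1$. Let $R$ be the supremum of the distances from the corners to $\ell$. It is finite, because the corners form finitely many $\langle u\rangle$-orbits.

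Let $x$ be a corner, so that $x\in\{q_i,p_{i+1}\}$ for some $i$. Join $p_i$ and $q_{i+1}$ to $\ell$ by shortest segments, which have length at most $R$. By (H1) for the resulting quadrilateral, $x\approx z$ for a point $z$ lying on $\ell$ or on one of these two segments. In the latter case, $z$ is at least $nL-O(L)$ along the segment towards $\ell$, so $d(z,\ell)\le R-nL+O(L)$. Taking the supremum over $x$ gives
$$R\le\max\{0,\,R-nL\}+O(L).$$
As $n$ is large, $R=O(L)$. Since $d(p_1,q_1)\ge nL$, it follows that $\ell$ is not a point. So $u\ne1$.

*The corners occur in order.* Choose $t_i,t_i'$ with $\ell(t_i)\approx p_i$ and $\ell(t_i')\approx q_i$. Statement (b) follows from $p_{i+m}=up_i$ and (1). By (4), the three numbers
$$t_i'-t_i,\qquad t_{i+1}-t_i',\qquad t_{i+1}'-t_{i+1}$$
have absolute values $\approx e_iL,\ D,\ e_{i+1}L$, and their sum has absolute value $\approx e_iL+D+e_{i+1}L$. So they are $\approx\sigma e_iL,\ \sigma D,\ \sigma e_{i+1}L$, where $\sigma=\pm1$ is the sign of the sum.

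As $n$ is large, $\sigma$ is the sign of both $t_i'-t_i$ and $t'_{i+1}-t_{i+1}$. It is therefore independent of $i$, and (b) forces $\sigma=1$. This proves (a) and shows that $(t_i)$ is increasing. Finally, $t_i'\approx t_i+e_iL$, so (c) follows from (H2). ∎

## 4. Overlaps

**Lemma 3.** *Suppose that $D\le L$, that $m\ge4$ is even, and that $e_i=n(m+i)$ for $1\le i\le m$. Put $\lambda=nL$. Then*
$$\tau(u)\ge m^2\lambda\qquad\text{and}\qquad\Delta(u,fuf^{-1})\le7m\lambda\quad\text{for all }f\notin\langle u\rangle .$$

*Proof.* Put $\varepsilon=\lambda/10$. As $n$ is large, each of the $O(L)$ bounds below is less than $\varepsilon$.

Take $\ell$ and $(t_i)$ from Lemma 2. Call the $t_i$ *breakpoints* and the intervals $J_i=[t_i,t_{i+1}]$ *blocks*. The blocks cover $\mathbb R$. Since $D\le L$, the segment $\ell(J_i)$ lies within $O(L)$ of $\alpha_i$, and
$$\big||J_i|-e_iL\big|<\varepsilon.\tag{5}$$
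Here $e_iL$ runs periodically through $(m+1)\lambda,(m+2)\lambda,\dots,2m\lambda$. By Lemma 2(b),
$$\tau(u)\ge m\big((m+1)\lambda-\varepsilon\big)-\varepsilon\ge m^2\lambda.$$

Now suppose that $\Delta(u,fuf^{-1})>7m\lambda$. We show that $f\in\langle u\rangle$. There are two points, more than $7m\lambda$ apart, each within $O(1)$ of both $\ell$ and $f\ell$. By (H2), there are an interval $I$ of length at least $7m\lambda-\varepsilon$ and an isometry $\varphi$ of $\mathbb R$, possibly orientation-reversing, such that
$$f\ell(t)\approx\ell(\varphi(t))\qquad(t\in I).$$
For any $i,j$, the image under $\ell$ of $\varphi(I\cap J_j)\cap J_i$ lies within $O(L)$ of both $f\alpha_j$ and $\alpha_i$. These are axes of $fv_jf^{-1}$ and $v_i$, which both have translation length $L$. So Lemma 1 gives:
$$\text{if }\ |\varphi(I\cap J_j)\cap J_i|\ge\varepsilon,\ \text{ then }fv_jf^{-1}\text{ commutes with }v_i.\tag{6}$$
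Each block is shorter than $2m\lambda+\varepsilon$, and $|I|\ge3(2m\lambda+\varepsilon)+2\varepsilon$. We can therefore fix $j$ with $[t_j-\varepsilon,\,t_{j+2}+\varepsilon]\subset I$.

*Breakpoints go to breakpoints.* For $l\in\{j,j+1,j+2\}$, the point $\varphi(t_l)$ is within $\varepsilon$ of a breakpoint. Otherwise $\varphi([t_l-\varepsilon,t_l+\varepsilon])$ would lie in a single block $J_i$. By (6), $v_i$ would then commute with both $fv_{l-1}f^{-1}$ and $fv_lf^{-1}$, contradicting (3) and (H3).

*Lengths identify blocks.* The two ends of $\varphi(J_j)$ are thus within $\varepsilon$ of breakpoints. By (5), the distance between these breakpoints differs from $e_jL$ by less than $3\varepsilon$. So it is positive and less than $2m\lambda+3\varepsilon$, whereas any two blocks have total length greater than $(2m+1)\lambda$. Hence these breakpoints bound a single block $J_i$. By (5) again, $|e_iL-e_jL|<4\varepsilon<\lambda$, so $i\equiv j\pmod m$.

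Likewise, the ends of $\varphi(J_{j+1})$ are within $\varepsilon$ of the ends of a block $J_{i'}$ with $i'\equiv j+1\pmod m$. The blocks $J_i$ and $J_{i'}$ share the breakpoint near $\varphi(t_{j+1})$, so $|i'-i|\le 1$. As $m\ge4$, we get $i'=i+1$.

*Conclusion.* Write $i=j+rm$ and $g=u^{-r}f$. By (6), $gv_jg^{-1}$ commutes with $u^{-r}v_iu^r=v_j$. In the same way, $gv_{j+1}g^{-1}$ commutes with $v_{j+1}$. By (H3), $g$ commutes with both $v_j$ and $v_{j+1}$. By (3) and transitivity of commutation, $g=1$. Thus $f=u^r$. ∎

## 5. Proof of the Theorem

Let $a,b$ be noncommuting and $c=bab^{-1}$. Then $a$ and $c$ have the same translation length $L$, and they do not commute by (H3). Choose $\alpha,\beta,D$ as in Section 3, and apply Lemma 2 to the two-factor product $h=a^nc^n$. It shows that $h\neq1$ and $\tau(h)\approx2nL+2D$, so $\tau(h)\ge nL$. It also shows that an axis $\ell$ of $h$ passes within $O(L)$ of both $\alpha(0)$ and $\alpha(nL)\approx a^n\alpha(0)$.

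The line $a^{-n}\ell$ is an axis of $k=a^{-n}ha^n$, and it too passes within $O(L)$ of $\alpha(0)$. As $n$ is large, the distance between these axes of $h$ and $k$ is at most
$$nL\le\tau(h)=\tau(k).$$
Moreover, $h$ and $k$ do not commute. Otherwise, by (H3), $a^n$ would commute with $h$, hence with $c^n$, and then $a$ would commute with $c$.

So Lemma 3 applies to the pair $(h,k)$ in place of $(a,c)$, with $m=8N$ and $\lambda=n\tau(h)$. By (2), $\lambda\ge1$. The resulting element is $u=w_N(a,b)$. It satisfies $\tau(u)\ge m^2\lambda>N$, and for every $f\notin\langle u\rangle$,
$$\Delta(u,fuf^{-1})\le7m\lambda\le\frac7m\,\tau(u)<\frac{\tau(u)}N .\qquad∎$$
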